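# On the Pressure Function of the Farey Map at Complex Negative Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pressure function of the Farey map is known to approach the line $-2\beta\log\rho$ as the inverse temperature $\beta$ tends to $-\infty$, where $\rho$ is the golden ratio. This limit is studied here in the complex $\beta$-plane. Inducing on departures from the golden fixed point reduces the leading spectrum of the transfer operator, and the poles of the zeta function, to a scalar equation. The pressure is shown to continue holomorphically, with uniform asymptotics, to a region of doubly exponential width, $\log|2\beta|<c\,(5/4)^{-\operatorname{Re}\beta}$. This shape is optimal. For a density one set of imaginary parts, the rescaled leading eigenvalues converge to the branches of the Lambert $W$ function. This locates the first singularities of the pressure and the limit set of the zeros of the partition function. At certain arithmetically special imaginary parts the law fails and a singularity occurs earlier.

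## 1 General Overview

### 1.1 Introduction

The Farey map is a standard model of intermittency, and its pressure $P(\beta)$ is the free energy of an associated spin chain. The phase transition at $\beta=1$ was analysed by Prellberg and Slawny [12]. Dodds [6] expressed the zeta function through Fredholm determinants and treated the opposite end of the temperature scale, proving that
$$P(\beta)+2\beta\log\rho\to0\quad(\beta\to-\infty),\qquad \rho=\tfrac{1+\sqrt5}{2}.$$

Real analyticity of $P$ on $(-\infty,1)$ is proved by Kesseböhmer and Stratmann [10]. The closest earlier work is that of Bettin and Drappeau [1] on moments of the Stern sequence. For integers $k\to\infty$ they obtain $e^{P(-k/2)}=\rho^k(1+(2/\sqrt5)^k+\cdots)$, with an exponentially smaller error. Exponential rates at zero temperature for a general class of Lipschitz potentials are due to Leplaideur and Mengue [11].

All of these results concern real $\beta$. Complex $\beta$ has been considered near $0$ in [2], and for $\operatorname{Re}\beta>0$ in [3, 4]. The extent of the holomorphic continuation of $P$ near $-\infty$ does not appear to have been determined. It turns out to be governed by one quantity,
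$$u(\beta)=\frac{\log|2\beta|}{2\log\rho}\,\Big(\frac54\Big)^{\beta}.$$

For $\operatorname{Re}\beta$ sufficiently negative, the following will be proved.

1. The pressure is holomorphic on $|u|<0.23$, and the asymptotics of [6] and [1] extend to this region (Theorem 4.1).
2. For a density one set of $\operatorname{Im}\beta$, the leading eigenvalues are asymptotically given by all the roots of $pe^p=u$ (Theorem 4.2).
3. At these heights $P$ continues up to $|u|=1/e$, and it has square-root branch points where $u=-1/e+o(1)$. The zeros of the partition function accumulate along $u\le-1/e$ (Theorem 4.7 and Corollary 4.8).
4. A density one restriction cannot be avoided. There are also branch points with $|u|<0.32$ and $\operatorname{Re}\beta\to-\infty$ (Theorem 4.9).

Section 2 constructs the induced system, Section 3 connects it to the zeta function, and Section 4 contains the analysis of the pressure.

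### 1.2 The Farey Map, the Transfer Operator and the Zeta Function

The Farey map $f$ of $[0,1]$ has inverse branches $F_0(x)=1/(1+x)$ and $F_1(x)=x/(1+x)$. The following notation is used throughout:
$$r=-2\beta=\sigma+i\tau,\qquad q=\rho^{-2},\qquad \kappa=-q,\qquad \eta=(2/\sqrt5)^r=(5/4)^\beta,$$
$$\ell=\frac{\log|r|}{\log(1/q)},\qquad u=\ell\eta,\qquad \theta=\frac3{2\rho}=0.927\ldots$$
The regions of interest are
$$\Omega(c,\sigma_0)=\{\beta:\ \sigma>\sigma_0,\ |u|<c\},\qquad \sigma_0\ge10 .$$
Since $|u|$ decreases with $\sigma$ for $\sigma\ge10$, each region is a connected union of horizontal half-lines.

The transfer operator acts on $C^1[0,1]$ by
$$\mathcal L^{(\beta)}=\mathcal L_0+\mathcal L_1,\qquad \mathcal L_j\psi(x)=(1+x)^r\,\psi(F_j(x)).$$

For real $\beta$, the pressure is $P(\beta)=\lim\frac1n\log\sum|I|^\beta$, the sum being over the images $I$ of $[0,1]$ under the inverse branches $F$ of $f^n$. By induction, each such $F$ has denominator $cx+d$ with $0\le c\le nd$. Hence $|F'|\le1$, $|F''/F'|\le2n$, and $|F'|$ varies by a factor of at most $(n+1)^2$. It follows that $e^{P(\beta)}$ is the spectral radius of $\mathcal L^{(\beta)}$.

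The partition functions and the zeta function are
$$Z_n(\beta)=\sum_{f^nx=x}|(f^n)'(x)|^{-\beta},\qquad \zeta(z,\beta)=\exp\sum_{n\ge1}\frac{z^n}nZ_n(\beta).$$
For real $\beta$ the same distortion bound gives $\frac1n\log Z_n\to P$.

### 1.3 A problem

The following picture is heuristic and is not used in the proofs.

For large $\sigma$ the dominant orbit is the fixed point $1/\rho$ of $F_0$. Each use of $F_1$ is a *defect* of weight $\eta$. Two defects at distance $d$ interact through the factor $(1+\kappa^d/4)^r$. When $|\tau|$ is large, this factor is close to $1$ for $d>\ell$, but its phase varies erratically for $d<\ell$.

If these phases cancel, the defects behave as hard rods of length $\ell$. The hard-rod gas of Tonks [14] has pressure $W_0(\ell\eta)/\ell$, with a singularity at $\ell\eta=-1/e$; see [5, 8].

There are two difficulties. The cancellation has to be proved for arbitrarily many defects at once. Also, $\rho$ is a Pisot number, so at some heights the phases do not cancel.

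## 2 The Induced System

### 2.1 Coordinates centred at the golden fixed point

As in [1], the transfer operator is regarded as a perturbation of its branch $\mathcal L_0$. Put
$$Y=[-\rho^{-1},\rho^{-3}],\qquad h(y)=\frac{1-2y}{2+y},\qquad \phi_d=\kappa^dh\quad(d\ge1).$$
Then $h(Y)=[\rho^{-3},\rho]$ and $\phi_d(Y)\subset Y$. On $Y$ one has $2+y\ge\sqrt5/\rho$, and so $|\phi_d'|\le q^{d-1}$.

Let $\chi(y)=(1+y/2)^r$, and define operators on $C^1(Y)$ by
$$Dg(y)=g(\kappa y),\qquad \Pi g=g(0)\mathbf 1,\qquad B_dg=\chi\cdot(g\circ\phi_d),\qquad B_\infty g=g(0)\chi .$$
Thus $B_d=B_1D^{d-1}$ and $B_\infty=B_1\Pi$. Evaluation at $0$ is written $\delta_0$.

**Lemma 2.1.** *The operator $\mathcal L^{(\beta)}$ is conjugate to $\rho^r\mathcal A$, where $\mathcal A=D+\eta B_1$.*

*Proof.* The map $y(x)=(\rho x-1)/(\rho+x)$ sends $[0,1]$ onto $Y$. Substitute $\psi(x)=(\rho+x)^rg(y(x))$ and use the identities
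$$(1+x)(\rho+F_0x)=\rho(\rho+x),\qquad (1+x)(\rho+F_1x)=\rho(1+\rho x),$$
$$\frac{1+\rho x}{\rho+x}=\frac2{\sqrt5}\Big(1+\frac y2\Big),\qquad y(F_0x)=\kappa y,\qquad y(F_1x)=\kappa\,\frac{\rho-x}{1+\rho x}=\kappa h(y).\qquad\Box$$

### 2.2 Bounds on the branch operators

Assume $\sigma\ge1$ and let $V(y)=1+\frac12\max(y,0)$. The space $C^1(Y)$ is given the equivalent norm
$$\|g\|=\max\Big(|g|_0,\ \frac{|g'|_0}{2|r|}\Big),\qquad |g|_0=\sup_Y\frac{|g|}{V^\sigma}.$$
Scaling the derivative by the frequency is a device of Dolgopyat [7]. Note that $\mathbf 1$, $\chi$, $\delta_0$ and $B_\infty$ all have norm at most $1$.

Put $b_d=1$ for odd $d$ and $b_d=(1+q^d/4)^\sigma$ for even $d$. Then $b_d\le b_2$ and $|\eta|b_2=\theta^\sigma$.

**Lemma 2.2.** *For $d\ge2$, $\|B_d\|\le b_d$. For all $d\ge1$,*
$$\|B_d\|\le1+q^{d-2}b_2,\qquad \|B_d-B_\infty\|\le4|r|q^db_2 .$$

*Proof.* For odd $d$, $V\circ\phi_d=1$ and $1+y/2\le V(y)$. For even $d$,
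$$(1+y/2)V(\phi_dy)=1+\frac{q^d}4+(1-q^d)\frac y2\le\Big(1+\frac{q^d}4\Big)V(y).$$
Hence $|B_dg|_0\le b_d|g|_0$ in both cases.

Next, $(B_dg)'=\frac r{2+y}B_dg+\phi_d'B_d(g')$, and $\frac1{2(2+y)}<0.362$. Therefore
$$\frac{|(B_dg)'|_0}{2|r|}\le b_d\,(0.362+q^{d-1})\,\|g\| .$$
This gives $\|B_1\|\le2$, and $\|B_d\|\le b_d$ for $d\ge2$. Convexity of $t\mapsto(1+t)^\sigma-1$ gives $b_d-1\le q^{d-2}b_2$, and the second assertion follows.

Finally, $|g(t)-g(0)|\le2|r||t|V(t)^\sigma\|g\|$ and $|\phi_d|\le\rho q^d$. Thus
$$|(B_d-B_\infty)g|_0\le2\rho|r|q^db_d\|g\| .$$
The derivative of $(B_d-B_\infty)g$ is $\frac r{2+y}(B_d-B_\infty)g+\phi_d'B_d(g')$. Its contribution to the norm is at most $(1.18|r|+q^{-1})q^db_d\|g\|\le4|r|q^db_d\|g\|$. $\Box$

### 2.3 The induced transfer operator

Let $L$ be a positive integer with $|L-\ell|\le3$. For $|\Lambda|>q$ define
$$N(\Lambda)=\eta\sum_{d\le L}\Lambda^{-d}B_d+\eta\sum_{d>L}\Lambda^{-d}(B_d-B_\infty).$$
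This is the transfer operator induced on defects, with the rank one contribution of long gaps removed.

Fix $M>0$ and let $\ell$ be large. Since $|r|q^L$ is bounded, Lemma 2.2 gives
$$\|N(\Lambda)\|\le|\eta|\sum_{d\le L}|\Lambda|^{-d}+C_M\theta^\sigma\qquad(|\Lambda|\ge e^{-M/\ell}).\tag{2.1}$$
The second sum in the definition of $N$ is absorbed in the term $C_M\theta^\sigma$.

Wherever $1-N$ is invertible, put
$$S(\Lambda)=\delta_0(1-N)^{-1}\chi,\qquad E(\Lambda)=\Lambda^L(\Lambda-1)-\eta S(\Lambda).$$
For fixed $L$ these are jointly holomorphic in $(\Lambda,\beta)$. The next lemma is a Schur complement argument of the usual kind; see [13].

**Lemma 2.3.** *Suppose that $\Lambda_0>q$ and that $1-N(\Lambda)$ is invertible for all $|\Lambda|\ge\Lambda_0$. Then the spectrum of $\mathcal A$ in this region consists of the zeros of $E$. Each zero is an eigenvalue whose algebraic multiplicity is the order of the zero, and $\Lambda-\mathcal A$ has non-dense range there.*

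*Proof.* On $\ker\Pi$ the operator $D$ has spectral radius $q$. Hence
$$R=\sum_{d\le L}\Lambda^{-d}D^{d-1}+\sum_{d>L}\Lambda^{-d}(D^{d-1}-\Pi)$$
converges. It satisfies $(\Lambda-D)R=1-\Lambda^{-L}\Pi$ and $\eta B_1R=N$.

Consider the equation $(\Lambda-\mathcal A)g=g_0$, and write $k=g_0+\eta B_1g$. The equation becomes $(\Lambda-D)g=k$. This is equivalent to
$$g=Rk+c\mathbf 1\quad\text{for a constant $c$ with}\quad(\Lambda-1)c=\Lambda^{-L}k(0).$$
Substituting into the definition of $k$ gives $k=(1-N)^{-1}(g_0+c\eta\chi)$. What remains is the scalar equation
$$E(\Lambda)\,c=\nu(g_0),\qquad \nu=\delta_0(1-N)^{-1}\ne0 .$$

Thus $\Lambda-\mathcal A$ is invertible when $E\ne0$, with inverse
$$R(1-N)^{-1}+\frac{g_\Lambda\otimes\nu}{E},\qquad g_\Lambda=\mathbf 1+\eta R(1-N)^{-1}\chi .$$
When $E=0$, the range lies in $\ker\nu$ and the kernel is spanned by $g_\Lambda$. This vector is non-zero, because $B_1g_\Lambda=(1-N)^{-1}\chi\ne0$.

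There is therefore a single Jordan block. Its size is the order of the pole of the resolvent, which is the order of the zero of $E$. $\Box$

## 3 The Connection between the Spectrum and the Zeta Function

For $|z|<1$ and $\beta\in\mathbb C$ let
$$\mathcal M^{(z,\beta)}\psi(x)=\sum_{n\ge1}z^n(n+x)^{-2\beta}\,\psi\Big(\frac1{n+x}\Big).$$
The following result is taken from [6, Chapter 3], after the change of variable $\xi=1/(1+x)$; see also [4, 9]. The operator $\mathcal M^{(z,\beta)}$ is nuclear of order zero on the algebra of functions holomorphic in a suitable disc containing $[0,1]$ and continuous on its closure. Moreover
$$\zeta(z,\beta)=\frac{\det(1+\mathcal M^{(z,\beta+1)})}{(1-z)\det(1-\mathcal M^{(z,\beta)})},\tag{3.1}$$
and both determinants are holomorphic in $(z,\beta)$.

**Proposition 3.1.** *Let $\sigma\ge2$, and let the hypothesis of Lemma 2.3 hold with $\Lambda_0>2q$. Then $\zeta(\cdot,\beta)$ has no zeros in the disc $|z|\le\rho^{-\sigma}/\Lambda_0$. Its poles in this disc are exactly the reciprocals of eigenvalues of $\mathcal L^{(\beta)}$.*

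*Proof.* In this disc $|z|<\frac12\rho^{2-\sigma}<1$. The norm of $\mathcal L_1^n$ on $C^1$ grows polynomially, so $1-z\mathcal L_1$ is invertible. Since $\mathcal M=z\mathcal L_0(1-z\mathcal L_1)^{-1}$,
$$(1\mp\mathcal M)(1-z\mathcal L_1)=1-z(\mathcal L_1\pm\mathcal L_0).\tag{3.2}$$

Suppose the numerator of (3.1) vanishes. Then (3.2) gives an eigenfunction of $\mathcal L_1-\mathcal L_0$, at parameter $\beta+1$, with eigenvalue $1/z$. Taking absolute values yields $1\le|z|e^{P(\operatorname{Re}\beta+1)}$. The bound $e^{P(t)}\le2\rho^{-2t}$ for $t\le0$, from [6, Chapter 4], makes this impossible.

If the determinant in the denominator vanishes, (3.2) gives an eigenfunction of $\mathcal L^{(\beta)}$ with eigenvalue $1/z$. If it does not vanish, the range of $1-\mathcal M$ contains all polynomials. Then $1-z\mathcal L^{(\beta)}$ has dense range in $C^1$, and $1/z$ is not an eigenvalue by Lemma 2.3. $\Box$

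An eigenvalue is called *dominant* if it is simple and the rest of the spectrum lies in a strictly smaller disc about $0$. A dominant eigenvalue depends holomorphically on $\beta$.

**Corollary 3.2.** *Suppose that Proposition 3.1 applies at $\beta_0$ with $\sigma>2$, and that there is a dominant eigenvalue $\lambda$ with $|\lambda|>\rho^\sigma\Lambda_0$. Then there is an integer $m\ge1$ such that $Z_k(\beta)/\lambda(\beta)^k\to m$ as $k\to\infty$, uniformly near $\beta_0$.*

*Proof.* The hypotheses are open in $\beta$. Near $\beta_0$, therefore, $\zeta$ has no zero and only the pole $1/\lambda(\beta)$ in a fixed closed disc of radius greater than $1/|\lambda(\beta_0)|$. The order $m$ of this pole is constant by Hurwitz's theorem. Now apply Cauchy's estimate to $\partial_z\log\zeta-m\lambda/(1-z\lambda)$. $\Box$

## 4 Analysis of the Pressure Function

### 4.1 The pressure function in a doubly exponential region

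**Theorem 4.1.** *There is a $\sigma_0$ such that, for every $\beta\in\Omega(0.23,\sigma_0)$, the spectrum of $\mathcal L^{(\beta)}$ in $|\lambda|\ge\rho^\sigma e^{-3/(4\ell)}$ consists of one dominant eigenvalue. Its logarithm is a holomorphic continuation of $P$. Uniformly in this region,*
$$P(\beta)=-2\beta\log\rho+\Big(\frac54\Big)^\beta\big(1+O(|u|+\theta^\sigma)\big).\tag{4.1}$$

*Proof.* Take $L=\lceil\ell\rceil$ and $|\Lambda|\ge e^{-3/(4\ell)}$. As $\sigma_0\to\infty$, so does $\ell$, and (2.1) gives
$$\|N\|\le0.23\cdot\tfrac43(e^{3/4}-1)+o(1)<0.343 .$$
Lemma 2.3 therefore applies. Furthermore,
$$|\Lambda^{-L}S|\le\frac{e^{3/4}+o(1)}{0.657}<3.23,\qquad\text{and so}\qquad|\eta\Lambda^{-L}S|<\frac{0.743}{\ell}.$$

Every zero of $E$ in the region thus lies in the disc $|\Lambda-1|<0.745/\ell$. For large $\ell$, the closure of this disc lies in the interior of the region. Rouché's theorem, applied to $\Lambda-1-\eta\Lambda^{-L}S$, shows that there is exactly one zero and that it is simple.

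For real $\beta$ this zero is real by uniqueness, and so $\rho^r\Lambda=e^{P(\beta)}$. Hence $r\log\rho+\log\Lambda$ is the required continuation.

At the zero, $\Lambda-1=O(\eta)$, so $\Lambda^{-L}=1+O(|u|)$. By (2.1), $S=1+O(|u|+\theta^\sigma)$. Substituting into $\Lambda-1=\eta\Lambda^{-L}S$ gives (4.1). $\Box$

On the real axis, (4.1) returns the limit of [6] and the correction term of [1].

### 4.2 The spectrum at typical heights

Given a set $\mathcal T\subset(0,\infty)$, a sequence $\beta_n$ is called *typical* if:

- $|\tau_n|\to\infty$;
- the distance from $|\tau_n|$ to $\mathcal T$ is bounded;
- $u(\beta_n)\to u_\infty\in\mathbb C\setminus\{0\}$.

**Theorem 4.2.** *There is a set $\mathcal T$ with $|[0,T]\setminus\mathcal T|=O(T(\log T)^{-1/8})$ for which the following holds along every typical sequence.*

*Let $M>0$ be such that no root of $pe^p=u_\infty$ has real part $-M$. Let $p_1,\dots,p_J$ be the roots with real part greater than $-M$, listed with multiplicity. Then for large $n$ the spectrum of $\mathcal L^{(\beta_n)}$ in $|\lambda|\ge\rho^\sigma e^{-M/\ell}$ consists of exactly $J$ eigenvalues, counted with multiplicity, and*
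$$\lambda_j=\rho^{r}\exp\frac{p_j+o(1)}{\ell}.$$
*Their reciprocals are the poles of $\zeta(\cdot,\beta_n)$ in $|z|\le\rho^{-\sigma}e^{M/\ell}$.*

#### Motivation

The aim is to show that $S\to1$, so that $E=0$ becomes the hard-rod equation $\Lambda^L(\Lambda-1)=\eta$. The bound (2.1) is of no use once $|u|$ or $M$ is large, so a high power of $N$ is estimated instead. In a long word of gaps, both halves nearly always act as rank one operators. The sum over the middle gap is then a scalar exponential sum.

#### The Main Proof

For a word $\alpha=(d_1,\dots,d_j)$ write
$$|\alpha|=\sum d_i,\qquad B_\alpha=B_{d_1}\cdots B_{d_j},\qquad \phi_\alpha=\phi_{d_j}\circ\cdots\circ\phi_{d_1}.$$
Then $B_\alpha g=(B_\alpha\mathbf 1)\,(g\circ\phi_\alpha)$ and $|\phi_\alpha'|\le q^{|\alpha|-j}$. The empty word is allowed.

**Lemma 4.3.** *For each word $\alpha$ and each non-empty word $\gamma$ there is a number $\xi_{\alpha\gamma}\in[\rho^{-6},\rho^2]$, independent of $r$, such that for all $d\ge1$,*
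$$(B_dB_\gamma\mathbf 1)(\phi_\alpha(0))=(1+\kappa^d\xi_{\alpha\gamma})^r\,(B_\infty B_\gamma\mathbf 1)(\phi_\alpha(0)).$$

*Proof.* Let $\chi_x(y)=(1+xy)^r$. Then $B_d\mathbf 1=\chi_{1/2}$, and direct multiplication gives
$$B_d\chi_x=(1+\kappa^dx/2)^r\,\chi_{h(\kappa^dx)} .$$
By induction, $B_\gamma\mathbf 1$ is a multiple of $\chi_x$ for some $x\in(\rho^{-3},\rho)$ independent of $r$. Since
$$B_d\chi_x(y)=(1+\kappa^dx\,h(y))^r\,B_\infty\chi_x(y),$$
one may take $\xi_{\alpha\gamma}=x\,h(\phi_\alpha(0))$. $\Box$

For large $L$ and an integer $K$ with $\sqrt L<K\le L$, define
$$\Sigma_K(\xi,\tau)=\frac1L\max_{|z|=1}\Big|\sum_{\sqrt L<d\le K}z^d(1+\kappa^d\xi)^{i\tau}\Big|,$$
$$\overline\Sigma_K(\tau)=\sum_{i\ge0,\ j\ge1}\frac{2^{-i-j-1}}{L^{i+j}}\sum_{\alpha\in\{1,\dots,L\}^i}\ \sum_{\gamma\in\{1,\dots,L\}^j}\Sigma_K(\xi_{\alpha\gamma},\tau).$$
The weights in the second expression sum to $1$.

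**Lemma 4.4.** *The mean of $\overline\Sigma_K$ over any interval $I$ of length at least $\frac12q^{-K}$ is $O(L^{-1/4})$, with an absolute implied constant.*

*Proof.* It is enough to bound the mean of $\Sigma_K(\xi,\cdot)$ uniformly for $\xi\in[\rho^{-6},\rho^2]$. Expanding the square, as in van der Corput's inequality, gives
$$(L\Sigma_K)^2\le L+2\sum_{m=1}^L|A_m(\tau)|,\qquad A_m(\tau)=\sum_{\sqrt L<d\le K-m}e^{i\tau\omega_d},$$
where
$$\omega_d=\log\frac{1+\kappa^{d+m}\xi}{1+\kappa^d\xi}=\kappa^d\xi\,(\kappa^m-1+o(1)).$$
The error is uniform because $d>\sqrt L$.

Since $|\kappa^m-1|\ge1-q^2$, there is an absolute $c>0$ with $|\omega_d-\omega_{d'}|\ge cq^d$ for $d<d'$. The mean of $|A_m|^2$ over $I$ is therefore at most
$$L+\frac{C}{|I|}\sum_{d<d'\le K}q^{-d}\le L+2C\sum_{d\le K}(K-d)\,q^{K-d}=L+O(1).$$
So $(L\Sigma_K)^2$ has mean $O(L^{3/2})$, and the Cauchy–Schwarz inequality finishes the proof. $\Box$

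The set $\mathcal T$ is now defined on each interval $I_L=(q^{1-L},q^{-L}]$, for $L$ large, by the condition
$$\overline\Sigma_L(\tau)\le L^{-1/8}.$$
By Lemma 4.4 and Markov's inequality, it omits a proportion $O(L^{-1/8})$ of $I_L$. This gives the stated density.

The exponential sums will be used in the following form. Suppose that $L\to\infty$, $\overline\Sigma_K(\tau')\to0$ and $|r-i\tau'|=O(\log L)$. Then for fixed $i$, $j$ and $M$,
$$\frac1{L^{i+j+1}}\sum_{\alpha,\gamma}\ \sup_{|\Lambda|\ge e^{-M/\ell}}\Big|\sum_{\sqrt L<d\le K}\Lambda^{-d}(1+\kappa^d\xi_{\alpha\gamma})^r\Big|\to0,\tag{4.2}$$
where $\alpha\in\{1,\dots,L\}^i$ and $\gamma\in\{1,\dots,L\}^j$.

To see this, note that replacing $r$ by $i\tau'$ changes each term by $O(q^{\sqrt L}\log L)$. Also, a polynomial of degree at most $L$ is bounded on $|z|\le e^{M/\ell}$ by $e^{ML/\ell}$ times its maximum on the unit circle.

Now take a typical sequence. By complex conjugation it may be assumed that $\tau_n>0$. Choose $\tau'\in\mathcal T$ at bounded distance from $\tau_n$, and let $L$ be defined by $\tau'\in I_L$. Since $u_\infty\ne0$,
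$$\sigma\to\infty,\qquad \sigma=O(\log L),\qquad |L-\ell|\le3,\qquad L\eta\to u_\infty .$$
In particular (4.2) holds with $K=L$.

**Lemma 4.5.** *Fix $M>0$. For large $n$, the operator $1-N(\Lambda)$ is invertible on $|\Lambda|\ge e^{-M/\ell}$, and $S\to1$ uniformly on this region.*

*Proof.* All estimates are uniform in $\Lambda$. Let
$$N_1=\eta\sum_{\sqrt L<d\le L}\Lambda^{-d}B_d .$$
By Lemma 2.2, $\|N-N_1\|=O(L^{-1/2}+\theta^\sigma)\to0$. For the letters $d$ occurring in $N_1$ one has $\|B_d\|\le2$, because $\sigma=O(\log L)$. Hence $\|\eta\Lambda^{-d}B_d\|\le A/L$, where $A$ depends only on $M$ and $u_\infty$.

Fix $j$. Expand $N_1^{2j+1}$ as a sum over words $(\alpha,d,\gamma)$, with $\alpha$ and $\gamma$ of length $j$.

*Words with a short half.* There are at most $(2L)^j/j!$ words of length $j$ whose letters sum to less than $2L$. The terms with $|\alpha|<2L$ or $|\gamma|<2L$ therefore have total norm at most
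$$2^{j+1}A^{2j+1}/j!\,.$$
Choose $j$ so that this is less than $\frac14$.

*Words with two long halves.* For $|\alpha|\ge2L$ define the rank one operator $\widetilde B_\alpha g=g(\phi_\alpha(0))\,B_\alpha\mathbf 1$. Then
$$(B_\alpha-\widetilde B_\alpha)g=k\cdot B_\alpha\mathbf 1,\qquad k=g\circ\phi_\alpha-g(\phi_\alpha(0)).$$
On $\phi_\alpha(Y)$ one has $V^\sigma\le2$. So $\sup|k|$ and $\sup|k'|$ are both at most $4|r|q^{2L-j}\|g\|$. It follows that $\|B_\alpha-\widetilde B_\alpha\|=O(q^L)$.

Thus $B_\alpha$ and $B_\gamma$ may be replaced by $\widetilde B_\alpha$ and $\widetilde B_\gamma$ at a total cost of $o(1)$. By Lemma 4.3,
$$\widetilde B_\alpha B_d\widetilde B_\gamma=(1+\kappa^d\xi_{\alpha\gamma})^r\,\widetilde B_\alpha B_\infty\widetilde B_\gamma,$$
and the operator $\widetilde B_\alpha B_\infty\widetilde B_\gamma$ has bounded norm. Summing first over $d$ and applying (4.2) shows that these words contribute $o(1)$.

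Consequently $\|N^{2j+1}\|\le\frac12$ for large $n$, while $\|N\|$ stays bounded. So $1-N$ is invertible, and the series $S=\sum_k\delta_0N^k\chi$ is dominated by a fixed geometric series.

The term $k=0$ equals $1$. For fixed $k\ge1$, replace $N$ by $N_1$ and write $\chi=L^{-1}\sum_{d'\le L}B_{d'}\mathbf 1$. Lemma 4.3 and (4.2), with $\alpha$ empty, show that this term tends to $0$. $\Box$

*Proof of Theorem 4.2.* By Lemmas 2.3 and 4.5, the spectrum of $\mathcal A$ in the region is given by
$$\Lambda-1=\eta\Lambda^{-L}(1+o(1)).$$
Every solution satisfies $|\Lambda-1|=O(1/L)$, and so has the form $\Lambda=e^{p/L}$ with $p$ bounded. Locally uniformly in $p$,
$$L\,E(e^{p/L})\to pe^p-u_\infty .$$
Hurwitz's theorem gives the eigenvalues, and Proposition 3.1 gives the poles. $\Box$

If $\beta_n$ is typical and $s_n\to s$, then $\beta_n+s_n$ is typical, and the same $L$ may be used for it. Writing $\Phi_n(p,s)$ for $L\,E(e^{p/L})$ at $\beta_n+s$, it follows that
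$$\Phi_n(p,s)\to pe^p-u_\infty(5/4)^s\tag{4.3}$$
locally uniformly on $\mathbb C^2$.

### 4.3 Branch points and zeros of the partition function

Two elementary facts are needed.

**Lemma 4.6.** *(a) If $u\notin(-\infty,-1/e]$, then $pe^p=u$ has a unique root of greatest real part. This root is simple and equals the principal value $W_0(u)$.*

*(b) Suppose holomorphic functions $\Phi_n$ converge to $\Phi$ uniformly near $(p_*,0)$. Suppose that at this point $\Phi=\Phi_p=0$ and $\Phi_{pp}\Phi_s\ne0$. Then for small $s$ and large $n$, the function $\Phi_n(\cdot,s)$ has exactly two zeros near $p_*$. They are exchanged at a single square-root branch point $s_n\to0$.*

*Proof.* (a) Each right half-plane contains finitely many roots, and a multiple root occurs only for $u=-1/e$. Two distinct roots with the same real part have the same modulus. They are therefore conjugate, and $u$ is real.

For $u\ge0$, the identity $|p|e^{\operatorname{Re}p}=u$ shows that the real root has strictly greatest real part. For $|u|<1/e$, any root with $\operatorname{Re}p\ge-1$ has $|p|<1$, and Rouché's theorem shows that there is exactly one. The leading root is thus unique and holomorphic on the slit plane, and so equals $W_0$.

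(b) The two zeros $p_\pm(s)$ exist by Rouché's theorem. The function $(p_+-p_-)^2$ is holomorphic in $s$. It converges to the corresponding function for $\Phi$, which has a simple zero at $s=0$. Apply Hurwitz's theorem. $\Box$

**Theorem 4.7.** *Let $c<1/e$. On each horizontal line with $|\tau|$ sufficiently large and within a fixed distance of $\mathcal T$, the pressure continues holomorphically throughout $|u|\le c$.*

*The constant $1/e$ is sharp. For all $m$ in a set of integers of density one, the continuation of $P$ along a horizontal line from the left has a square-root branch point at*
$$\beta_m=\frac{(2m+1)\pi i-\log\log m-1+\log(2\log\rho)}{\log(5/4)}+o(1).$$

*Proof.* By Theorem 4.2 and Lemma 4.6(a), any typical sequence with $0.2\le|u_\infty|\le c$ eventually has a dominant eigenvalue. By compactness, there is a dominant eigenvalue throughout $0.2\le|u|\le c$ on all the lines in question. It agrees with $e^P$ where $|u|<0.23$, and this proves the first assertion.

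Let $\beta_m^0$ be the main term in the formula for $\beta_m$. For a set of $m$ of density one, $2\operatorname{Im}\beta_m^0$ is within distance $1$ of $\mathcal T$. Along this set the sequence is typical, with $u_\infty=-1/e$.

By (4.3), Lemma 4.6(b) applies at $p_*=-1$. For fixed small $s<0$, the continued pressure corresponds to the zero of $\Phi_m$ near $W_0(-e^{-1}(5/4)^s)$. This is one of the two zeros which are exchanged. $\Box$

Let $\mathcal Z$ be the set of $\beta$ such that every neighbourhood of $\beta$ contains a zero of $Z_k$ for infinitely many $k$. This is the limit set of the Fisher zeros.

**Corollary 4.8.** *The set $\mathcal Z$ does not meet $\Omega(0.23,\sigma_0)$. Along a typical sequence, $\operatorname{dist}(\beta_n,\mathcal Z)\to0$ if $u_\infty\in(-\infty,-1/e]$. For all other $u_\infty$ this distance is bounded below for large $n$.*

*Proof.* The first and last assertions follow from Corollary 3.2, together with Theorem 4.1, (4.3) and Lemma 4.6(a).

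Let $u_\infty\le-1/e$. Suppose that along a subsequence the discs $\{\beta_n+s:|s|<\delta\}$ avoid $\mathcal Z$. Fix a large $n$. On any compact subset of the disc, the functions $k^{-1}\log|Z_k|$ are harmonic for large $k$. They are bounded above, because $|Z_k(\beta)|\le Z_k(\operatorname{Re}\beta)$. By Corollary 3.2 they converge wherever there is a dominant eigenvalue.

By Harnack's theorem, a subsequence converges to a harmonic function $H_n$. By (4.1) on the real axis,
$$H_n\le P(\operatorname{Re}\beta)=\sigma\log\rho+O(1/L).$$
The harmonic functions $L(H_n-\sigma\log\rho)$ are thus bounded above uniformly in $n$. Off the slit they converge to $\operatorname{Re}W_0(u_\infty(5/4)^s)$.

A second use of Harnack's theorem shows that $\operatorname{Re}W_0$ extends harmonically across part of the slit. Then $W_0'=W_0/(u(1+W_0))$ is continuous across it, and hence so is $W_0$. This is impossible, since the two boundary values of $W_0$ are non-real and conjugate. $\Box$

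### 4.4 The pressure function at exceptional heights

Put
$$w(x)=\tfrac32e^x-\tfrac12e^{x/2},\qquad c_1=\max_{x>0}\frac{x}{w(x)} .$$

**Theorem 4.9.** *The horizontal continuation of $P$ has a sequence of square-root branch points, indexed by $L\to\infty$, with*
$$\tau\sim\tfrac{8\pi}3\rho^{2L+1}\qquad\text{and}\qquad u\to-c_1 .$$
*Moreover $c_1<0.316$. In particular, there is no $\sigma_0$ for which $P$ continues holomorphically to $\Omega(0.32,\sigma_0)$.*

*Proof.* All Taylor coefficients of $w$ are positive, so $w(x)/x$ has positive second derivative for $x>0$. Its derivative at $1$ is $\frac14e^{1/2}>0$. It therefore has a non-degenerate minimum at some $x_*\in(0,1)$. Using $x^2\ge2x-1$,
$$\frac{w(x)}x\ge\frac1x+\frac54+\frac{11}{16}x+\frac{23}{96}x^2\ge\frac1x+\frac76x+\frac{97}{96}>3.17 .$$
Hence $c_1<0.316$.

*Choice of height.* Let $T=\frac{8\pi}3\rho^{2L+1}$ and $K=\lfloor L/2\rfloor$. By Lemma 4.4 there is a $\tau'\in[T,T+q^{-K}]$ with $\overline\Sigma_K(\tau')=O(L^{-1/4})$.

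Choose $\beta_L$ so that $L\eta=-c_1$ and $\tau-\tau'$ is bounded. Then $|L-\ell|\le3$, $\sigma\to\infty$ and $\sigma=O(\log L)$. For bounded $s$, (4.2) holds at $\beta_L+s$ with this $K$.

Consider $\beta_L+s$ and $\Lambda=e^{p/L}$, and put $v=L\eta=-c_1(5/4)^s$. Restrict to compact sets on which $|v|<0.32$ and $\operatorname{Re}p>-1$. There (2.1) gives $\|N\|\le0.32(e-1)+o(1)<0.6$. The limit of $S=\sum_k\delta_0N^k\chi$ may therefore be taken term by term.

Call a letter $d$ *free* if $\sqrt L<d\le K$, and *frozen* if $K+\sqrt L<d\le L$. By Lemma 2.2, all other terms of $N$ have total norm $o(1)$.

*Words containing a free letter.* Group these words by the position of their first free letter, and sum over that letter. As at the end of Lemma 4.5, Lemma 4.3 and (4.2) show that they contribute $o(1)$.

*Words of frozen letters.* For such a word,
$$\delta_0B_{d_1}\cdots B_{d_k}\chi=\prod_{j=1}^k(1+y_j/2)^r,\qquad y_0=0,\quad y_j=\kappa^{d_j}h(y_{j-1}).$$
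Both $y_j-\kappa^{d_j}/2$ and $y_j^2$ are $O(q^{L+2\sqrt L})$. Also $|r|=O(q^{-L})$ and $|r-iT|=O(q^{-K})$. Hence
$$(1+y_j/2)^r=e^{iT\kappa^{d_j}/4}\big(1+O(q^{\sqrt L})\big).$$

The phase is $T\kappa^d/4=(-1)^d\frac{2\pi}3\rho^{2(L-d)+1}$. Consider the signed Lucas numbers
$$a_m=(-1)^m(\rho^{2m+1}-\rho^{-2m-1})=1,\,-4,\,11,\,-29,\dots$$
They satisfy $a_{m+1}=-3a_m-a_{m-1}$, so modulo $3$ they repeat the pattern $1,-1,-1,1$. Thus $e^{iT\kappa^d/4}$ differs by $O(q^{L-d})$ from a sequence of period four whose mean is $\cos\frac{2\pi}3=-\frac12$. It follows that
$$\delta_0N^k\chi\to X^k,\qquad X=-\frac v2\int_{1/2}^1e^{-pt}\,dt .$$

*The limiting equation.* Summing over $k$ gives $S\to(1-X)^{-1}$, and so
$$L\,E(e^{p/L})\to pe^p-\frac v{1-X}=\frac{e^p}{1-X}\big(p-v\,w(-p)\big).$$

As $x$ increases from $0$ to $x_*$, the point $(p,v)=(-x,-x/w(x))$ runs through simple zeros of this limit. At $x=x_*$, where $v=-c_1$, the hypotheses of Lemma 4.6(b) hold.

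By Hurwitz's theorem, for large $L$ there is a nearby holomorphic family of zeros of $E$ along any compact part of this path. At $v=-0.1$ one has $x<\frac12$. The uniqueness in Theorem 4.1 then identifies the corresponding eigenvalue with $e^P$. This family therefore continues $P$, and by Lemma 4.6(b) it has a square-root branch point at $\beta_L+o(1)$.

For any $\sigma_0$ and large $L$, this point and the half-line to its left lie in $\Omega(0.32,\sigma_0)$. The last assertion follows. $\Box$

### 4.5 Concluding Remarks

Let $c_*$ be the supremum of those $c$ for which $P$ continues holomorphically to some region $\Omega(c,\sigma_0)$. Theorems 4.1 and 4.9 give
$$0.23\le c_*\le c_1<0.316 .$$
The doubly exponential shape of the domain is thus determined, including the base $5/4$. At a density one set of heights the constant is also determined, and it takes the strictly larger value $1/e=0.367\ldots$.

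The exact value of $c_*$ is not obtained here, and the threshold $\sigma_0$ has not been evaluated. The proof of Theorem 4.9 suggests that finding $c_*$ requires an optimisation over the sequences $(\tau\kappa^d)_d$ modulo $2\pi$ and their rational multiples.
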